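\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ml}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the critical exponent for strongly damped waves]
{A short proof of the critical exponent for the three-dimensional
semilinear wave equation with strong damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of W.~Chen's theorem that the equation
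$u_{tt}-\Delta u-\Delta u_t=|u|^p$ in $\mb R^3$ has the critical exponent
\begin{align*}
p_{\mathrm{crit}}=\frac73.
\end{align*}
For blow-up, we test the equation with a free wave of width $R$, cut off at
time $R^2$. This test function is explicit and compactly supported, so nothing
about the fundamental solution is needed. The critical and subcritical powers
are treated together, and the argument applies to weak solutions with
integrable data. For $p>\frac73$, global in-time existence with all the decay
rates of the original theorem follows from an elementary multiplier estimate
and a contraction in $L^p\cap L^\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary derivation of the critical
exponent for the Cauchy problem
\begin{align}\label{Problem}
\begin{cases}
u_{tt}-\Delta u-\Delta u_t=|u|^p,&x\in\mb R^3,\ t>0,\\
(u,u_t)(0,x)=(u_0,u_1)(x),&x\in\mb R^3,
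\end{cases}
\end{align}
where $p>1$. D'Abbicco and Reissig \cite{DAbbicco-Reissig} obtained global
small solutions for $p>\frac52$ and blow-up for $p\leqslant2$. The gap was
closed by Chen \cite{Chen-3D}, who showed that the threshold is $\frac73$ and
that blow-up occurs at the threshold itself. An account of the results in other
dimensions, and of the nonexistence of weak solutions for $p\leqslant 2$, is
given in \cite[Section~1]{Chen-Strauss}.

The hard part of Chen's theorem is blow-up for $2<p\leqslant\frac73$. Ordinary
cutoff functions do not reach this range, and the methods for the classical
wave equation rely on finite propagation speed, which fails for
\eqref{Problem}. The proof in \cite{Chen-3D} establishes positivity of the
fundamental solution through Bernstein's theorem, computes its asymptotics near
the light cone and inside it, and reduces the problem to the half-line. It then
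runs two pointwise iterations, one for $p<\frac73$ and one for $p=\frac73$,
each followed by an ODE comparison. The existence part uses the sharp
$L^1-L^q$ estimates of D'Abbicco and Ebert \cite{DAbbicco-Ebert}.

We replace the blow-up analysis by one test function. The support of $u$ is
irrelevant if the test function has compact support, and Huygens' principle
provides nonnegative solutions of the \emph{undamped} wave equation that equal
$1$ for $t+|x|\leqslant R$ and vanish outside the shell
$|t-|x||\leqslant2R$. On such a wave the damping term produces an error of
relative size $R^{-3}$. A cutoff at time $R^2$ produces an error of the same
size, so up to that time the damping costs nothing extra. At times
$t\approx R^2$ the wave has amplitude $R^{-1}$ and fills a space-time region of
volume $R^7$. There the error has $L^{p'}$ norm of order $R^{-4+7/p'}$, and
\begin{align*}
-4+\frac7{p'}\leqslant0\ \ \Leftrightarrow\ \ p\leqslant\frac73.
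\end{align*}
Let $I(R)$ be the integral of $|u|^p$ over $\{t+|x|\leqslant R\}$. For a global
solution and $p\leqslant\frac73$, H\"older's inequality then gives
\begin{align*}
I(R)\lesssim1+I(6R^2)^{\frac1p}.
\end{align*}
When $p>2$, a function of polynomial growth with this property is bounded.
Hence $u\in L^p$ in space-time, and letting $R\to\infty$ in the same test
function shows that $\int u_1\dd x\leqslant0$.

Several ingredients come from earlier work. The polynomial bound for $I(R)$,
and the treatment of a critical power by first proving $u\in L^p$, belong to
the test function method of Mitidieri and Pohozaev \cite{Mitidieri-Pohozaev}
and Zhang \cite{Zhang}. Free waves were used as test functions for undamped
equations by Yordanov and Zhang \cite{Yordanov-Zhang} and, together with a time
cutoff, by Ikeda, Sobajima and Wakasa \cite{Ikeda-Sobajima-Wakasa}. The
observation that a power $p>2$ outweighs a squaring of the scale appears, for
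pointwise lower bounds, in \cite[Section~7]{Chen-3D}. The closest argument to
ours is that of Chen \cite{Chen-Strauss}, who plays a recursive inequality for
the space-time integral of $|u|^p$ against its polynomial bound. That paper
treats radial solutions in dimensions $n\geqslant4$, strictly below the Strauss
exponent. Its weight is a positive solution of the damped adjoint equation,
which calls for a separate estimate of $u$ outside the wave front. Our
contribution is the compactly supported undamped weight. It needs no exterior
estimate and no symmetry, and it reaches the critical power.

For the existence part, we compare the propagator with the diffusion-wave
profile of \cite{Ikehata-Todorova-Yordanov,Ikehata}. This comparison is also
made in \cite[Section~4.3 and Appendix~B]{Chen-3D}, there for the purpose of
lower bounds. It gives the $L^\infty$ decay in a few lines, and the required
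$L^p$ decay follows by H\"older's inequality. No result of the papers cited
above is used without proof.

\medskip
\noindent\emph{Notation.}
We write $f\lesssim g$ for $f\leqslant Cg$, where $C$ may depend on $p$. In
Section~\ref{Section-Blowup} it may also depend on the data, but never on $R$.
Data and solutions are real-valued, and function spaces are over $\mb R^3$
unless another set is shown. We put $\langle t\rangle:=1+t$,
$p':=\frac p{p-1}$, $r:=|x|$ and $\rho:=|\zeta|$, and
$\widehat f(\zeta):=\int\ee^{-ix\cdot\zeta}f(x)\dd x$. Finally,
\begin{align*}
Q:=[0,\infty)\times\mb R^3\ \ \text{and}\ \
Q_R:=\{(t,x)\in Q:\ t+|x|\leqslant R\}.
\end{align*}

\section{Main results}

As in \cite{DAbbicco-Reissig,Chen-3D}, the data space is
$\ml A:=(L^1\cap H^2)\times(L^1\cap L^2)$, with
\begin{align*}
\|(u_0,u_1)\|_{\ml A}:=\|u_0\|_{L^1}+\|u_0\|_{H^2}+\|u_1\|_{L^1}+\|u_1\|_{L^2}.
\end{align*}
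We write $S_0(t)v_0+S_1(t)v_1$ for the solution of
$v_{tt}-\Delta v-\Delta v_t=0$ with data $(v_0,v_1)$. By a mild Sobolev
solution of \eqref{Problem} on $[0,T)$ we mean a function
$u\in\ml C([0,T),H^2)\cap\ml C^1([0,T),L^2)$ with $u=\Phi[u]$, where
\begin{align}\label{Mild}
\Phi[u](t):=S_0(t)u_0+S_1(t)u_1+\int_0^tS_1(t-s)|u(s)|^p\dd s.
\end{align}
For $p>1$ and data in $H^2\times L^2$ there is a unique maximal such solution
(see Section~\ref{Section-Local}). Its lifespan is denoted by $T_{\max}$. The
decay rates are expressed through
\begin{align*}
\alpha_p:=\frac32-\frac5{2p},\qquad\gamma_p:=p\alpha_p=\frac{3p-5}2,\qquad
\beta_p:=\min\left\{\frac54,\gamma_p\right\}.
\end{align*}

\begin{theorem}[Small data global in-time existence]\label{Thm-Global}
For each $p>\frac73$ there is $\delta>0$ with the following property. If
$\varepsilon:=\|(u_0,u_1)\|_{\ml A}\leqslant\delta$, then \eqref{Problem} has
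exactly one mild Sobolev solution on $[0,\infty)$, and for all $t\geqslant0$,
\begin{align*}
\|u(t)\|_{L^p}&\lesssim\varepsilon\langle t\rangle^{-\alpha_p},&
\|u(t)\|_{L^2}&\lesssim\varepsilon\langle t\rangle^{-\frac14},\\
\|u_t(t)\|_{L^2}+\|\nabla u(t)\|_{L^2}
&\lesssim\varepsilon\langle t\rangle^{-\frac34},&
\|\nabla^2u(t)\|_{L^2}&\lesssim\varepsilon\langle t\rangle^{-\beta_p}.
\end{align*}
\end{theorem}

The blow-up argument uses only the weak form of the equation. For
$u_0,u_1\in L^1$, set
\begin{align*}
\ml L^*\phi:=\phi_{tt}-\Delta\phi+\Delta\phi_t,\qquad
B[\phi]:=\int_{\mb R^3}
\bigl(u_1\phi-u_0(\phi_t+\Delta\phi)\bigr)\big|_{t=0}\dd x.
\end{align*}
A function $u\in L^p_{\mathrm{loc}}(Q)$ is a global weak solution of
\eqref{Problem} if
\begin{align}\label{Weak}
\iint_Q|u|^p\phi\dd x\dd t+B[\phi]=\iint_Qu\,\ml L^*\phi\dd x\dd t
\end{align}
for every $\phi\in\ml C_0^\infty(Q)$, where $\phi$ need not vanish at $t=0$.

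\begin{theorem}[Finite-time blow-up]\label{Thm-Blowup}
Let $1<p\leqslant\frac73$, $u_0,u_1\in L^1$ and
$M_1:=\int_{\mb R^3}u_1\dd x$. Every global weak solution of \eqref{Problem}
satisfies
\begin{align}\label{Identity}
\iint_Q|u|^p\dd x\dd t=-M_1.
\end{align}
In particular, $T_{\max}<\infty$ for all nonzero $(u_0,u_1)\in\ml A$ with
$M_1\geqslant0$.
\end{theorem}

\begin{remark}
Theorem~\ref{Thm-Global} is the existence theorem of \cite{Chen-3D}.
Theorem~\ref{Thm-Blowup} contains the blow-up theorem of that paper, which
assumes $2<p\leqslant\frac73$, $u_0,u_1\in\ml C_0^\infty$ and $M_1>0$.
\end{remark}

The condition $M_1>0$ survives multiplication of the data by a small positive
constant, so the two theorems give the threshold.

\begin{coro}[Critical exponent]
If $p>\frac73$, then $T_{\max}=\infty$ for all sufficiently small data in
$\ml A$. If $1<p\leqslant\frac73$, then every neighborhood of the origin in
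$\ml A$ contains smooth compactly supported data with $T_{\max}<\infty$. Thus
$p_{\mathrm{crit}}=\frac73$.
\end{coro}

\section{Small data global in-time existence}

\subsection{Linear preliminaries}

The Fourier multiplier $m=m(t,\rho)$ of $S_1(t)$ is determined by
\begin{align}\label{ODE}
m_{tt}+\rho^2m_t+\rho^2m=0,\qquad m(0,\rho)=0,\quad m_t(0,\rho)=1.
\end{align}
The multiplier of $S_0(t)$ is $m_0:=m_t+\rho^2m$, and
$\partial_tm_0=-\rho^2m$. We compare $m$ with the diffusion wave
\begin{align*}
\widehat K(t,\rho):=\ee^{-\frac{t\rho^2}2}\,\frac{\sin(t\rho)}\rho.
\end{align*}

\begin{lemma}[Multiplier bounds]\label{Lemma-Multiplier}
For all $t\geqslant0$,
\begin{align}
|m|\leqslant t\ \ \text{and}\ \
\rho|m|+|m_t|+|m-\widehat K|&\lesssim\ee^{-\frac{t\rho^2}4}
&&\text{if}\ \ 0<\rho\leqslant1,\label{Low}\\
\rho^2|m|+|m_t|&\lesssim\ee^{-\frac t4}
&&\text{if}\ \ \rho\geqslant1.\label{High}
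\end{align}
\end{lemma}

\begin{proof}
For $\rho\leqslant1$ we have $m=\ee^{-t\rho^2/2}\,\omega^{-1}\sin(t\omega)$,
where $\omega:=\rho\sqrt{1-\rho^2/4}$ satisfies $\omega\geqslant\rho/2$ and
$0\leqslant\rho-\omega\leqslant\rho^3/4$. This gives the bounds for $m$ and
$m_t$. The bound for $m-\widehat K$ follows from
\begin{align*}
\left|\frac{\sin(t\omega)}\omega-\frac{\sin(t\rho)}\rho\right|
\leqslant\frac{t(\rho-\omega)}\omega+\frac{\rho-\omega}{\rho\omega}
\leqslant t\rho^2+1\lesssim\ee^{\frac{t\rho^2}4}.
\end{align*}

For $\rho\geqslant1$, let
$\lambda_\pm:=\frac12\bigl(-\rho^2\pm\sqrt{\rho^4-4\rho^2}\,\bigr)$. Then
$\operatorname{Re}\lambda_-\leqslant-\rho^2/2$, and $\lambda_+\lambda_-=\rho^2$
implies $|\lambda_+|\leqslant2$. Also
$\operatorname{Re}\lambda_+\leqslant-\frac12$: it equals $-\rho^2/2$ when
$\rho\leqslant2$, while $\lambda_+=\rho^2/\lambda_-\leqslant-1$ when $\rho>2$.
Whether or not the roots coincide,
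\begin{align*}
m=\int_0^t\ee^{\lambda_+(t-s)}\ee^{\lambda_-s}\dd s\ \ \text{and}\ \
m_t=\ee^{\lambda_-t}+\lambda_+m.
\end{align*}
The integrand has modulus at most
$\ee^{-(t-s)/2-\rho^2s/2}\leqslant\ee^{-t/4}\ee^{-\rho^2s/4}$. Hence
$|m|\leqslant4\rho^{-2}\ee^{-t/4}$, and \eqref{High} follows.
\end{proof}

\begin{prop}[Linear decay]\label{Prop-Linear}
Let $v(t):=S_0(t)v_0+S_1(t)v_1$, where $\|(v_0,v_1)\|_{\ml A}\leqslant1$. For
$k\in\{0,1,2\}$, $2\leqslant q\leqslant\infty$ and $t\geqslant0$,
\begin{align*}
\|\nabla^kv(t)\|_{L^2}\lesssim\langle t\rangle^{-\frac{2k+1}4},\qquad
\|v_t(t)\|_{L^2}\lesssim\langle t\rangle^{-\frac34},\qquad
\|v(t)\|_{L^q}\lesssim\langle t\rangle^{-\frac32+\frac5{2q}}.
\end{align*}
\end{prop}

\begin{proof}
We have $|\widehat v_0|+|\widehat v_1|\leqslant1$, and
$H:=\rho^2|\widehat v_0|+|\widehat v_1|$ satisfies $\|H\|_{L^2}\lesssim1$. By
Lemma~\ref{Lemma-Multiplier},
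\begin{align*}
\rho|\widehat v|+|\widehat v_t|\lesssim\ee^{-\frac{t\rho^2}4}
\ \ \text{for}\ \ \rho\leqslant1,\qquad
\rho^2|\widehat v|+|\widehat v_t|\lesssim\ee^{-\frac t4}H
\ \ \text{for}\ \ \rho\geqslant1.
\end{align*}
Since
$\int_0^1\rho^{2k}\ee^{-t\rho^2/2}\dd\rho\lesssim\langle t\rangle^{-(2k+1)/2}$,
Plancherel's theorem gives the $L^2$ estimates.

In view of
$\|v\|_{L^q}\leqslant\|v\|_{L^2}^{2/q}\|v\|_{L^\infty}^{1-2/q}$, it remains to
treat $q=\infty$. The embedding $H^2\hookrightarrow L^\infty$ covers
$t\leqslant1$, so let $t\geqslant1$. Write $v=K(t)\ast v_1+w$, so that
$\widehat w=m_0\widehat v_0+(m-\widehat K)\widehat v_1$.
Lemma~\ref{Lemma-Multiplier} and the bound
$|\widehat K|\leqslant\ee^{-t\rho^2/2}$ for $\rho\geqslant1$ yield
\begin{align*}
\|w(t)\|_{L^\infty}\leqslant\|\widehat w(t)\|_{L^1}
\lesssim\int_{\mb R^3}\ee^{-\frac{t\rho^2}4}\dd\zeta
+\ee^{-\frac t4}\int_{\rho\geqslant1}\rho^{-2}H\dd\zeta
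\lesssim t^{-\frac32},
\end{align*}
because $\rho^{-2}$ is square integrable on $\{\rho\geqslant1\}$. By radial
Fourier inversion, $K$ is a Gaussian integral:
\begin{align*}
K(t,x)=\frac1{4\pi^2r}\int_0^\infty\ee^{-\frac{t\rho^2}2}
\bigl[\cos((t-r)\rho)-\cos((t+r)\rho)\bigr]\dd\rho
=\frac{1-\ee^{-2r}}{4\pi r\sqrt{2\pi t}}\,\ee^{-\frac{(t-r)^2}{2t}}.
\end{align*}
This is $O(t^{-3/2})$ for $r\geqslant t/2$ and $O(t^{-1/2}\ee^{-t/8})$ for
$r\leqslant t/2$. Therefore $\|K(t)\ast v_1\|_{L^\infty}\lesssim t^{-3/2}$ as
well.
\end{proof}

\subsection{Local solutions and the weak formulation}\label{Section-Local}

By Lemma~\ref{Lemma-Multiplier}, the multipliers $(1+\rho^2)m$, $m_t$, $m_0$
and $\partial_tm_0$ are bounded uniformly in $\rho$ on bounded time intervals.
They are also continuous in $t$. Let $(u_0,u_1)\in H^2\times L^2$ and
$F\in\ml C([0,T),L^2)$. Dominated convergence shows that
\begin{align}\label{Regularity}
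v:=S_0(t)u_0+S_1(t)u_1+\int_0^tS_1(t-s)F(s)\dd s
\in\ml C([0,T),H^2)\cap\ml C^1([0,T),L^2),
\end{align}
and that $v_t$ is obtained by differentiating the propagators. On the Fourier
side, \eqref{Regularity} is the variation of constants formula for the
equation in \eqref{ODE} with source $\widehat F$. Integrating that equation
once gives
\begin{align}\label{Integrated}
v_t(t)-\Delta v(t)=u_1-\Delta u_0+\int_0^t\bigl(\Delta v(s)+F(s)\bigr)\dd s
\ \ \text{in}\ \ L^2.
\end{align}

For every $p>1$, the embedding $H^2\hookrightarrow L^\infty$ and the inequality
\begin{align}\label{Pointwise}
\bigl||a|^p-|b|^p\bigr|\leqslant p\,(|a|+|b|)^{p-1}|a-b|
\end{align}
show that $f\mapsto|f|^p$ is Lipschitz from bounded subsets of $H^2$ into
$L^2$. Thus $\Phi$ is a contraction on a ball of $\ml C([0,T],H^2)$ for small
$T$, and Gronwall's inequality gives uniqueness on any interval. This defines
the maximal mild Sobolev solution. If the data lie in $\ml A$ and
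$T_{\max}=\infty$, take $v=u$ and $F=|u|^p$ in \eqref{Integrated}, multiply by
$\phi_t$ and integrate by parts over $Q$. The result is \eqref{Weak}. Hence a
global mild Sobolev solution is a global weak solution.

\subsection{Proof of Theorem~\ref{Thm-Global}}

The assumption $p>\frac73$ means that $\gamma_p>1$. Consequently,
\begin{align}\label{Convolution}
\int_0^t\langle t-s\rangle^{-a}\langle s\rangle^{-\gamma_p}\dd s
\lesssim\langle t\rangle^{-a}\ \ \text{for}\ \ 0\leqslant a\leqslant\gamma_p.
\end{align}
Indeed, the integrand is
$O(\langle t\rangle^{-a}\langle s\rangle^{-\gamma_p})$ for $s\leqslant t/2$ and
$O(\langle t\rangle^{-a}\langle t-s\rangle^{-\gamma_p})$ for $s\geqslant t/2$.

Let $X$ be the Banach space of all $u\in\ml C([0,\infty),L^p\cap L^\infty)$
with
\begin{align*}
\|u\|_X:=\sup_{t\geqslant0}\,\langle t\rangle^{\alpha_p}
\bigl(\|u(t)\|_{L^p}+\|u(t)\|_{L^\infty}\bigr)<\infty.
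\end{align*}
Since $L^p\cap L^\infty\hookrightarrow L^{2p}$, \eqref{Pointwise} and
H\"older's inequality give, for $u,\tilde u\in X$,
\begin{align}\label{Source}
\bigl\||u(s)|^p-|\tilde u(s)|^p\bigr\|_{L^1\cap L^2}
\lesssim\langle s\rangle^{-\gamma_p}
\bigl(\|u\|_X+\|\tilde u\|_X\bigr)^{p-1}\|u-\tilde u\|_X.
\end{align}
In the same way $|u|^p\in\ml C([0,\infty),L^2)$. Thus $\Phi[u]$ has the
regularity \eqref{Regularity}, and in particular it is continuous with values
in $L^p\cap L^\infty$. We now use Proposition~\ref{Prop-Linear} with $q=p$ and
$q=\infty$, noting that $\alpha_p<\frac32$. Together with \eqref{Source} and
\eqref{Convolution} for $a=\alpha_p$, it yields a constant $C_1$ such that
\begin{align*}
\|\Phi[0]\|_X\leqslant C_1\varepsilon,\qquad
\|\Phi[u]-\Phi[\tilde u]\|_X
\leqslant C_1\bigl(\|u\|_X+\|\tilde u\|_X\bigr)^{p-1}\|u-\tilde u\|_X.
\end{align*}
If $C_1(4C_1\delta)^{p-1}\leqslant\frac12$, then $\Phi$ is a contraction of the
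ball $\{\|u\|_X\leqslant2C_1\varepsilon\}$ into itself. Its fixed point $u$ is
a global mild Sobolev solution with the stated $L^p$ decay, and it is unique by
Section~\ref{Section-Local}.

Finally, \eqref{Source} with $\tilde u=0$ gives
$\||u(s)|^p\|_{L^1\cap L^2}\lesssim\varepsilon\langle s\rangle^{-\gamma_p}$. We
insert this bound in \eqref{Mild} and apply the $L^2$ estimates of
Proposition~\ref{Prop-Linear}. The remaining decay rates follow from
\eqref{Convolution} with $a=\frac14$, $a=\frac34$ and $a=\beta_p$. \qed

\section{Free waves as test functions}\label{Section-Test}

Fix an even function $h\in\ml C_0^\infty(\mb R)$ that is nonincreasing on
$[0,\infty)$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Put
$g(s):=(2-s)h(s)$ and
\begin{align}\label{Wave}
V(t,x):=-\frac1{4\pi}\int_{\mb S^2}g'(t+x\cdot\theta)\dd\theta
=\frac{g(t-r)-g(t+r)}{2r}.
\end{align}
The second expression is valid for $r>0$, both being equal to
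$-\frac12\int_{-1}^1g'(t+r\sigma)\dd\sigma$. As an average of plane waves, $V$
is smooth and satisfies $V_{tt}=\Delta V$.

\begin{lemma}[A nonnegative free wave]\label{Lemma-Wave}
On $Q$, the function $V$ is nonnegative, equals $1$ on $Q_1$, and vanishes for
$|t-r|\geqslant2$. Moreover, $|\partial_t^kV|\lesssim\langle t\rangle^{-1}$ for
$0\leqslant k\leqslant3$.
\end{lemma}

\begin{proof}
We have $g(s)=\max\{2-s,0\}\,h(s)$. Since $|t-r|\leqslant t+r$, each of these
two nonnegative factors is at least as large at $t-r$ as at $t+r$. Hence
$V\geqslant0$. Next, $V=1$ on $Q_1$ because $g'=-1$ on $[-1,1]$. If
$|t-r|\geqslant2$, then $g(t-r)=g(t+r)=0$. Finally, the two expressions in
\eqref{Wave} give $|\partial_t^kV|\lesssim\min\{1,r^{-1}\}$, and
$t\leqslant r+2$ on the support of $V$.
\end{proof}

For $R\geqslant1$, our test function is
\begin{align*}
\phi_R(t,x):=h\left(\frac t{R^2}\right)V\left(\frac tR,\frac xR\right)
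\ \ \text{for}\ \ (t,x)\in Q.
\end{align*}
On its support, $t\leqslant2R^2$ and $r\leqslant t+2R$. Thus
Lemma~\ref{Lemma-Wave} gives
\begin{align}\label{Phi-Properties}
0\leqslant\phi_R\lesssim1,\quad\phi_R=1\ \text{on}\ Q_R,\quad
\supp\phi_R\subset Q_{6R^2},\quad
|\partial_t\phi_R|+|\Delta\phi_R|\lesssim R^{-1}.
\end{align}
The next estimate is the only point of the blow-up proof at which the number
$\frac73$ enters.

\begin{prop}[Error estimate]\label{Prop-Error}
Let $1<p\leqslant\frac73$. Uniformly for $R\geqslant1$,
\begin{align*}
\|\ml L^*\phi_R\|_{L^\infty(Q)}\lesssim R^{-3}\ \ \text{and}\ \
\|\ml L^*\phi_R\|_{L^{p'}(Q)}\lesssim1.
\end{align*}
\end{prop}

\begin{proof}
Let $(\tau,y):=(t/R,x/R)$. Since $V$ solves the wave equation,
\begin{align*}
\ml L^*\phi_R=R^{-3}\bigl(2h'V_\tau+hV_{\tau\tau\tau}\bigr)
+R^{-4}\bigl(h''V+h'V_{\tau\tau}\bigr),
\end{align*}
where $h$ and its derivatives are evaluated at $\tau/R$, and $V$ and its
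derivatives at $(\tau,y)$. By Lemma~\ref{Lemma-Wave},
$|\ml L^*\phi_R|\lesssim R^{-3}\langle\tau\rangle^{-1}$, which contains the
first bound. Moreover, $\ml L^*\phi_R$ vanishes unless $\tau\leqslant2R$ and
$y$ lies in the shell $|\tau-|y||\leqslant2$, whose volume is
$O(\langle\tau\rangle^2)$. As $\mathrm{d}x\dd t=R^4\dd y\dd\tau$, we obtain
\begin{align*}
\iint_Q|\ml L^*\phi_R|^{\frac74}\dd x\dd t
\lesssim R^{4-\frac{21}4}\int_0^{2R}\langle\tau\rangle^{2-\frac74}\dd\tau
\lesssim R^{-\frac54}R^{\frac54}=1.
\end{align*}
So $\ml L^*\phi_R$ is bounded in $L^{7/4}(Q)\cap L^\infty(Q)$. This proves the
second bound, because $p\leqslant\frac73$ means $p'\geqslant\frac74$.
\end{proof}

\section{Blow-up in the range
\texorpdfstring{$1<p\leqslant p_{\mathrm{crit}}$}{1<p<=7/3}}
\label{Section-Blowup}

In this section $1<p\leqslant\frac73$, and $u$ is a global weak solution with
$u_0,u_1\in L^1$. We set
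\begin{align*}
I(R):=\iint_{Q_R}|u|^p\dd x\dd t\ \ \text{for}\ \ R\geqslant1.
\end{align*}
By \eqref{Phi-Properties} and dominated convergence,
\begin{align}\label{Data}
|B[\phi_R]|\lesssim1\ \ \text{and}\ \ \lim_{R\to\infty}B[\phi_R]=M_1.
\end{align}

\subsection{Space-time integrability}

We start from the usual cutoff estimate.

\begin{lemma}[Polynomial bound]\label{Lemma-Polynomial}
For $R\geqslant1$, one has $I(R)\lesssim1+R^{4-2p'}$.
\end{lemma}

\begin{proof}
Fix an integer $\ell\geqslant3p'$ and let $\psi_R:=[h(t/R)h(r/R)]^\ell$. This
function equals $1$ on $Q_R$, its support in $Q$ has measure $O(R^4)$, and
$|B[\psi_R]|\lesssim1$. Each term of $\ml L^*$ has order two or three, so
\begin{align*}
|\ml L^*\psi_R|\lesssim R^{-2}\psi_R^{1-\frac3\ell}
\leqslant R^{-2}\psi_R^{\frac1p}.
\end{align*}
Young's inequality gives
$|u\,\ml L^*\psi_R|\leqslant\frac12|u|^p\psi_R+CR^{-2p'}$ on $\supp\psi_R$. We
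insert this in \eqref{Weak} with $\phi=\psi_R$ and absorb the first term into
the left-hand side.
\end{proof}

\begin{prop}[Integrability]\label{Prop-Integrable}
One has $u\in L^p(Q)$.
\end{prop}

\begin{proof}
For $p\leqslant2$ this follows from Lemma~\ref{Lemma-Polynomial}, so let $p>2$.
Take $\phi=\phi_R$ in \eqref{Weak}. By \eqref{Phi-Properties}, \eqref{Data},
H\"older's inequality and Proposition~\ref{Prop-Error},
\begin{align*}
I(R)\leqslant|B[\phi_R]|+I(6R^2)^{\frac1p}\|\ml L^*\phi_R\|_{L^{p'}(Q)}
\lesssim1+I(6R^2)^{\frac1p}.
\end{align*}
Hence there is $C_0\geqslant1$ such that $J:=1+I$ satisfies
\begin{align}\label{Recursion}
J(R)\leqslant C_0\,J(6R^2)^{\frac1p}\ \ \text{for all}\ \ R\geqslant1.
\end{align}
Fix $R\geqslant1$ and put $R_j:=\frac16(6R)^{2^j}$, so that $R_0=R$ and
$R_{j+1}=6R_j^2$. Lemma~\ref{Lemma-Polynomial} gives $J(R_j)\leqslant CR_j^4$.
Applying \eqref{Recursion} $j$ times and using $\sum_{i\geqslant0}p^{-i}=p'$,
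we find
\begin{align*}
J(R)\leqslant C_0^{p'}J(R_j)^{p^{-j}}
\leqslant C_0^{p'}\,C^{p^{-j}}(6R)^{4(2/p)^j}.
\end{align*}
Since $p>2$, the right-hand side tends to $C_0^{p'}$ as $j\to\infty$. Thus
$J(R)\leqslant C_0^{p'}$ for every $R\geqslant1$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm-Blowup}}

For any $\Lambda\geqslant1$, Proposition~\ref{Prop-Error} gives
\begin{align*}
\left|\iint_Qu\,\ml L^*\phi_R\dd x\dd t\right|
\lesssim R^{-3}\|u\|_{L^1(Q_\Lambda)}+\|u\|_{L^p(Q\setminus Q_\Lambda)},
\end{align*}
with a constant independent of $R$ and $\Lambda$. Let first $R\to\infty$ and
then $\Lambda\to\infty$. Since $u\in L^p(Q)$ by
Proposition~\ref{Prop-Integrable}, we see that the right-hand side of
\eqref{Weak} with $\phi=\phi_R$ tends to zero as $R\to\infty$. By
\eqref{Phi-Properties}, \eqref{Data} and dominated convergence, the left-hand
side tends to $\iint_Q|u|^p\dd x\dd t+M_1$. This proves \eqref{Identity}.

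Now let $(u_0,u_1)\in\ml A$ satisfy $M_1\geqslant0$, and suppose that
$T_{\max}=\infty$. By Section~\ref{Section-Local}, the mild Sobolev solution is
a global weak solution, so \eqref{Identity} forces $u\equiv0$. Then
$(u_0,u_1)=(u,u_t)|_{t=0}=(0,0)$. Hence $T_{\max}<\infty$ for all nonzero data
with $M_1\geqslant0$. \qed

\end{document}
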